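\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calD}{\mathcal{D}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\yesd}{\mathcal{YES}}
\newcommand{\nod}{\mathcal{NO}}
\newcommand{\Gy}{\mathcal{G}_{\mathrm{yes}}}
\newcommand{\Gn}{\mathcal{G}_{\mathrm{no}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\Search}{\textnormal{\textsc{Search}}}
\newcommand{\Sort}{\textnormal{\textsc{Sort}}}
\newcommand{\Depth}{\textnormal{\textsc{Depth}}}
\newcommand{\Examine}{\textnormal{\textsc{Examine}}}

\title{Tight Bounds for the Distribution-Free Testing\\ of Decision Lists}
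\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the query complexity of testing decision lists in the distribution-free model, up to a poly-logarithmic factor, for every sufficiently small constant distance $\epsilon$. We give a one-sided tester that makes $\tilde O(n^{2/3}/\epsilon^4)$ queries, and we prove that every adaptive two-sided tester needs $\tilde\Omega(n^{2/3})$ queries. The best previous bounds, due to Chen, Fei and Patel, were $\tilde O(n^{11/12}/\epsilon^3)$ with two-sided error and $\tilde\Omega(\sqrt n)$. Both results also hold for monotone decision lists. Together with the bounds of Chen and Xie and of Chen and Patel, this settles the three nested classes studied by Glasner and Servedio. Conjunctions, decision lists and linear threshold functions, which all take $\Theta(n)$ examples to learn, take $\tilde\Theta(n^{1/3})$, $\tilde\Theta(n^{2/3})$ and $\tilde\Theta(n)$ queries to test.
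\end{abstract}

\section{Introduction}

A distribution-free tester for a class $\mathfrak C$ of Boolean functions can query an unknown $f:\{0,1\}^n\to\{0,1\}$ and sample from an unknown distribution $\calD$. It must tell whether $f\in\mathfrak C$ or $f$ is $\epsilon$-far from $\mathfrak C$ with respect to $\calD$. Goldreich, Goldwasser and Ron \cite{GGR} introduced this model as the testing counterpart of PAC learning, and showed that a proper learner yields a tester. The basic question is how much cheaper testing can be than learning.

Glasner and Servedio \cite{GS} studied this question for three nested classes: conjunctions, decision lists and linear threshold functions (LTFs). For constant $\epsilon$ each is learnable from $\Theta(n)$ examples, and they proved that testing each takes $\tilde\Omega(n^{1/5})$ queries. The answer is now known for the smallest and the largest class. For conjunctions, Dolev and Ron \cite{DR} gave an $\tilde O(\sqrt n)$-query tester, and Chen and Xie \cite{CX} proved the tight bound $\tilde\Theta(n^{1/3})$. For LTFs, Chen and Patel \cite{CP} proved that $\tilde\Omega(n)$ queries are necessary.

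Decision lists \cite{Rivest} have remained open. The $\tilde\Omega(n^{1/3})$ bound of \cite{CX} applies to them. Chen, Fei and Patel \cite{CFP} raised it to $\tilde\Omega(\sqrt n)$ and gave the first sublinear testers. These have two-sided error and make $\tilde O(n^{11/12}/\epsilon^2)$ queries for monotone lists and $\tilde O(n^{11/12}/\epsilon^3)$ queries for general lists; see also the discussion in \cite[Section 1.4]{Fei}. We close the gap by improving both bounds, starting with monotone lists.

\begin{theorem}\label{thm:upper}
Monotone decision lists have a one-sided distribution-free tester that makes $O((n^{2/3}/\epsilon^3)\log^2(n/\epsilon))$ queries.
\end{theorem}

\begin{theorem}\label{thm:lower}
There is a constant $\epsilon_0>0$ such that every adaptive, two-sided, distribution-free tester for monotone decision lists with distance parameter $\epsilon_0$ makes $\Omega(n^{2/3}/\log^4 n)$ queries.
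\end{theorem}

Both bounds carry over to general decision lists.

\begin{theorem}\label{thm:uppergen}
Decision lists have a one-sided distribution-free tester that makes $O((n^{2/3}/\epsilon^4)\log^4(n/\epsilon))$ queries.
\end{theorem}

\begin{theorem}\label{thm:lowergen}
Theorem \ref{thm:lower} holds for every class that contains the monotone decision lists and is contained in the LTFs. In particular, it holds for decision lists.
\end{theorem}

Thus the exponents of the three classes are $1/3$, $2/3$ and $1$, and two-sided error saves at most a poly-logarithmic factor for decision lists. Our testers run in polynomial time. We do not claim that their dependence on $\epsilon$ is optimal. In the two overviews below, $\epsilon$ is a constant, logarithmic factors are ignored, and a string is viewed as the set of its $1$-coordinates.

\subsection{The Lower Bound Approach}

The lower bounds of \cite{GS,CX,CFP} plant many small obstructions, such as cyclic priorities among a few variables, and rely on the tester never drawing two samples from the same one. With $\Theta(n)$ obstructions this argument ends at $\sqrt n$ samples. A tester with $n^{2/3}$ samples sees about $k=n^{1/3}$ such collisions. Moreover, our upper bound shows that two samples can expose an obstruction. So we have to make it expensive both to use a collision and to recognize one.

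\emph{Using a collision.} Our obstruction is a cycle on six variables. A sample consists of an edge of the cycle and a random \emph{padding} of about $k$ variables of lower priority. Two samples from one cycle look like samples of a decision list, unless the tester isolates one particular variable from the padding around it. A query that carries many variables of this padding gets a misleading answer, so binary search fails and the tester must try the candidates almost one by one. The function can mislead safely because only a tester that has seen the padding can form such a query.

\emph{Recognizing a collision.} We arrange the cycles along a line of sites and add a few \emph{heavy} sites. These are $k$ times as likely to be sampled and contain no obstruction. They produce $k$ innocent collisions for each real one. Heavy decoys appear in the lower bound for closeness testing of distributions \cite{BFRSW,Valiant}, and we also use moment matching as in \cite{RRSS,Valiant}.

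These two devices are not enough. A third sample that lands $\Delta$ sites after a collision serves as a pivot, and cuts the number of candidates from $k$ to $\Delta$. We therefore cluster the heavy sites, giving a gap of length $\Delta$ between them probability proportional to $1/\Delta$. A collision with a pivot at distance $\Delta$ is then real with probability only $\Delta/k^2$. At every scale $\Delta$, a query succeeds with probability about $(\Delta/k^2)(1/\Delta)=n^{-2/3}$.

The outline of the proof follows \cite{GS,CX}: we strengthen the sampling oracle, simulate the tester without the black box, and use a large random set of variables to discourage queries outside the samples.

\subsection{The Approach of Our Algorithm}

As in \cite{CFP}, we sort $m$ samples by priority into a \emph{sketch} and locate further strings in it by binary search. This divides the variables into blocks. As in \cite{DR,CX,CFP}, we then look for a variable in each sample that accounts for its value. The tester of \cite{CFP} finds the top variable of a sample when its block is small, and treats large blocks by separate birthday arguments. We use two different facts.

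First, a fresh sample typically has only $n/m$ variables outside the sketch samples of equal or lower priority. So we can afford to examine in full the part of a sample that matters. Once this is done, the only possible obstruction is a directed cycle inside a block. Second, every such cycle, whatever its length, is exposed by the full examination of just two of its samples. By the birthday paradox, $\sqrt n$ samples contain such a pair, and only $n/m$ pairs among them share a block that can hold a cycle. The total cost is $m+(n/m)^2$, which is $n^{2/3}$ for $m=n^{2/3}$.

It remains to handle samples that do not fit the sketch. We use a leave-one-out argument, in the spirit of \cite{HLW}, to turn an excess of such samples into an explicit contradiction. This makes the tester one-sided, which in turn gives a short black-box reduction from general to monotone lists.

\medskip\noindent\textbf{Organization.} Section \ref{sec:pre} fixes notation. Sections \ref{sec:upper} and \ref{sec:lower} prove the upper and lower bounds for monotone lists. Sections \ref{sec:uppergen} and \ref{sec:lowergen} extend them to general lists.

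\section{Preliminaries}\label{sec:pre}

Logarithms are to base $2$, and we assume $n\ge2$ and $0<\epsilon\le1$. A function $f$ is \emph{$\epsilon$-far} from $\mathfrak C$ with respect to $\calD$ if $\Pr_{x\sim\calD}[f(x)\ne g(x)]\ge\epsilon$ for all $g\in\mathfrak C$.

\begin{definition}
A \emph{distribution-free tester} for $\mathfrak C$ is given $\epsilon$, a black box for $f$, and independent samples $(x,f(x))$ with $x\sim\calD$. It must accept with probability at least $2/3$ when $f\in\mathfrak C$, and reject with probability at least $2/3$ when $f$ is $\epsilon$-far from $\mathfrak C$ with respect to $\calD$. It is \emph{one-sided} if it never rejects a member of $\mathfrak C$. Its query complexity counts both samples and black-box queries.
\end{definition}

A \emph{decision list} is a sequence of rules, each consisting of a literal and a bit, followed by a default bit. It outputs the bit of the first rule whose literal is true, or the default if there is none. It is \emph{monotone} if no literal is negated. An \emph{LTF} outputs $1$ exactly when $w\cdot x\ge\theta$, for some real $w$ and $\theta$. Every decision list is an LTF.

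We identify $x\in\{0,1\}^n$ with the set $\{i:x_i=1\}$. A monotone decision list is then given by an ordering of $[n]$, a \emph{color} in $\{0,1\}$ for each variable, and a default. Its value on $x\neq\emptyset$ is the color of the first variable of $x$. We write $\rk(x)$ for the position of that variable, and $\rk(\emptyset)=n+1$. Since $\rk(x\cup y)=\min(\rk(x),\rk(y))$, we have the following; see \cite{EIM} for related characterizations.

\begin{observation}\label{obs:union}
Let $g$ be a monotone decision list. If $g(x)=g(y)$, then $g(x\cup y)=g(x)$. If $g(x)\ne g(y)$, then $\rk(x)\ne\rk(y)$, and $g(x\cup y)=g(x)$ if and only if $\rk(x)<\rk(y)$.
\end{observation}

The \emph{transcript} of an algorithm is the set of strings on which it has seen $f$. It is \emph{consistent} if some monotone decision list agrees with $f$ on all of them.

\begin{lemma}\label{lem:witness}
Consistency can be decided in polynomial time. Given an inconsistent transcript of size $q$, one can find $X,Y$ with $f(X)=f(Y)\ne f(X\cup Y)$ using $O(\log q)$ more queries.
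\end{lemma}
\begin{proof}
Run Rivest's greedy algorithm \cite{Rivest} on the nonempty sets of the transcript. As long as some variable occurs in a remaining set, and all remaining sets containing it have the same value, make it the next rule and delete those sets. If no set remains, we have a consistent list, whose default can be chosen to agree with $f(\emptyset)$.

Otherwise the remaining sets of value $0$ and those of value $1$ have the same union $U$, so the transcript is inconsistent by Observation \ref{obs:union}. Query $U$ and list the remaining sets of value $1-f(U)$. Their prefix unions start with value $1-f(U)$ and end with value $f(U)$. Binary search finds a prefix union $X$ of value $1-f(U)$ and a next set $Y$ with $f(X\cup Y)=f(U)$.
\end{proof}

\section{Upper Bound: Proof of Theorem \ref{thm:upper}}\label{sec:upper}

The procedures in Sections \ref{sec:sketch} and \ref{sec:blocks} are deterministic. They are defined for every $f$, and their query bounds hold for every $f$.

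\subsection{Binary Search, Sketches, and Depth}\label{sec:sketch}

$\Search(\calA,W,c)$ takes a nonempty list $\calA$ of sets, a set $W$ and a bit $c$. While $\calA$ has more than one member, it splits $\calA$ into halves. It keeps the first half if the union of that half with $W$ has value $c$, and keeps the second half otherwise. It returns the last remaining set $A$. By Observation \ref{obs:union}, if $f$ is a monotone decision list and $f(W\cup\bigcup\calA)=c$, then $f(W\cup A)=c$.

$\Sort(\calA)$ queries all members of $\calA$ and then outputs them one at a time. If the remaining members all have the same value, it outputs them in their given order. Otherwise let $c$ be the value of their union, let $\calA'$ be those of value $c$, and let $W$ be the union of the others. The next output is $\Search(\calA',W,c)$. Sorting $m$ sets takes $O(m\log m)$ queries. If $f$ is a monotone decision list, then each output has smaller rank than every later output of the opposite value.

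The \emph{sketch} of a sequence $S$ is the result of sorting $S$ together with one extra member, the set $[n]$. Its maximal segments of equal value are its \emph{layers} $S_0,\dots,S_{K-1}$. Let $c_j$ be the value of layer $j$, and put $c_K=1-c_{K-1}$. Let $U_j$ be the union of all sets in the layers $j,j+1,\dots,K-1$. Thus $U_0=[n]$, and $U_j=\emptyset$ for $j\ge K$.

$\Depth(z)$ considers the indices $j\in\{0,\dots,K\}$ with $c_j=f(z)$. Using $O(\log(K+1))$ queries, it binary searches among them for the largest $j$ such that $j=0$ or $f(z\cup U_{j-1})\ne f(z)$. For every $f$ it returns an index $j$ with $c_j=f(z)$.

When $f$ is a monotone decision list, put $\tau_j=\rk(U_j)$ for $0\le j<K$, and put $\tau_{-1}=0$ and $\tau_K=\tau_{K+1}=\infty$. A \emph{chain for $z$} is a sequence $s_1,\dots,s_d$ of sketch members such that along $s_1,\dots,s_d,z$ the values alternate and the ranks strictly increase.

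\begin{lemma}\label{lem:depth}
Let $f$ be a monotone decision list.
\begin{enumerate}
\item $\Depth(z)$ is the unique $j$ with $c_j=f(z)$ and $\tau_{j-1}<\rk(z)<\tau_{j+1}$. Members of $S_j$ have depth $j$, and $\Depth(\{i\})\ge j$ for all $i\in U_j$.
\item $\Depth(z)$ is the largest length of a chain for $z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every member of $S_j$ has smaller rank than every member of $S_{j+1}$. So $\tau_j$ is the least rank in $S_j$, the $\tau_j$ increase, and $f(U_j)=c_j$ for $j<K$. For $j\ge1$ with $c_j=f(z)$, the test $f(z\cup U_{j-1})\ne f(z)$ holds exactly when $\tau_{j-1}<\rk(z)$. It holds if $j=1$, because $U_0=[n]$. This gives part 1.

Let $j=\Depth(z)$. Members of least rank from $S_0,\dots,S_{j-1}$ form a chain for $z$. Conversely, the layers increase strictly along a chain. Its last member has value different from $c_j$ and rank below $\tau_{j+1}$, so it lies in a layer before $j$.
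\end{proof}

\subsection{Blocks and Representative Variables}\label{sec:blocks}

Set
\[
\ell=\lceil n^{2/3}\log(n/\epsilon)\rceil,\qquad m=\lceil2000\,\ell/\epsilon\rceil,\qquad \mu=\frac{3\ln(m+1)}{\ell},\qquad k=\lceil8n\mu/\epsilon\rceil .
\]
Then $\mu=\Theta(n^{-2/3})$, $k=\Theta(n^{1/3}/\epsilon)$ and $2n/k\le\ell$.

A \emph{frame} consists of the sketch of a sequence of $m-1$ sets, together with $\ell$ further sets called \emph{markers}. In a \emph{random frame} all these sets are independent samples from $\calD$. A depth is \emph{marked} if it is the depth of a marker. We partition $\{0,\dots,K\}$ into \emph{blocks}: each marked depth is a marked block, and each maximal interval of unmarked depths is an unmarked block. Number the blocks in order of increasing depth. The block of a set is the block containing its depth.

Let $V_b=U_j$, where $j$ is the smallest depth in block $b$, and let $V_b=\emptyset$ beyond the last block. An unmarked block $b$ is \emph{wide} if $|V_b\setminus V_{b+1}|>k$. For a variable $i$ define
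\[
\beta(i)=\max\big\{\text{the block of }\{i\},\ \max\{b:i\in V_b\}\big\}.
\]
So $\beta(i)\ge b$ for all $i\in V_b$, whatever $f$ is. For a monotone decision list, $\beta(i)$ is just the block of $\{i\}$, by Lemma \ref{lem:depth}.

The procedure $\Examine(x)$ calls $x$ \emph{good}, \emph{bad} or \emph{skipped}. The empty set is good. For $x\ne\emptyset$, let $j$ be its depth and $b$ its block, and proceed as follows.
\begin{enumerate}
\item If $|x\setminus V_b|>k$, return bad. If $\beta(i)<b$ for some $i\in x\setminus V_b$, return bad.
\item If $b$ is marked, let $\{h(x)\}=\Search(\text{the singletons of }x,\ U_{j+1},\ f(x))$. Return good if $\beta(h(x))=b$, and bad otherwise.
\item If $b$ is wide, return skipped.
\item Otherwise compute $x^*=\{i\in x:\beta(i)=b\}$ by checking the at most $2k$ variables of $x\setminus V_{b+1}$. Return bad if $x^*$ is empty. Sort the singletons of $x^*$, and let $\{h(x)\}$ be the first output. Return good if $f(\{h(x),i\})=f(x)$ for all $i\in x^*$, and bad otherwise.
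\end{enumerate}
This takes $O(k\log m)$ queries. For a good nonempty $x$ we call $h(x)$ its \emph{representative}.

\begin{lemma}\label{lem:bad}
Let $f$ be a monotone decision list, and let $x$ be a bad set of depth $j$. Then either $|x\setminus U_j|>k$, or else $\rk(x)<\tau_j$ and one of the depths $j-1,j$ is marked.
\end{lemma}
\begin{proof}
Step 2 never returns bad. Indeed $f(x\cup U_{j+1})=c_j$, so $h=h(x)$ satisfies $f(\{h\}\cup U_{j+1})=c_j$. Hence $h$ has color $c_j$, and $\tau_{j-1}<\rk(x)\le\rk(\{h\})<\tau_{j+1}$. So $\{h\}$ has depth $j$.

Step 4 never returns bad either. The first variable of $x$ has the same rank as $x$, so it lies in $x^*$. As $h(x)$ precedes all variables of the opposite color in $x^*$, it has color $f(x)$ and passes all the checks.

So $x$ fails Step 1. If $|x\setminus V_b|>k$, we are done because $U_j\subseteq V_b$. Otherwise some $i\in x$ has depth less than the smallest depth $j_0$ of block $b$. Then $\tau_{j-1}<\rk(x)\le\rk(\{i\})<\tau_{j_0}$, which forces $j=j_0\ge1$. Thus $j-1$ and $j$ are in different blocks, and one of them is marked.
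\end{proof}

\subsection{A One-sided Algorithm for Testing Monotone Decision Lists}

Let $C$ be a large constant, $N=\lceil Cn\log n/\epsilon\rceil$ and $M=\lceil50\sqrt{20N/\epsilon}\,\rceil$.

\medskip\noindent\textbf{Algorithm 1: Monotone Decision Lists.}
\begin{description}
\item[Stage 1.] Repeat the following round $\lceil C/\epsilon^2\rceil$ times. Draw samples $s_1,\dots,s_m$ and $\ell$ markers from $\calD$. Build the sketch of $s_1,\dots,s_m$ and compute the depths of the markers in it. Pick $a\in[m]$ uniformly. Pick $a'$ uniformly among the indices of samples in the same layer as $s_a$. For each $e\in\{a,a'\}$, build from scratch the frame given by $(s_i)_{i\ne e}$ and the markers, and run $\Examine(s_e)$ in that frame.

\item[Stage 2.] Draw a random frame and $M$ more samples, and find the block of each. List the pairs of these samples that lie in the same unmarked block. If there are at most $20\mu M^2$ such pairs, do the following for each pair $x,y$. Run $\Examine$ on both. If both are good and nonempty, query $\{h(x),i\}$ for all $i\in y^*$, and $\{h(y),i\}$ for all $i\in x^*$.

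\item[End.] Accept if and only if the transcript is consistent.
\end{description}

Stage 1 makes $O(m\log m/\epsilon^2)$ queries, and Stage 2 makes $O((m+M+\mu M^2k)\log m)$ queries. Since $\mu M^2=O(n^{1/3}\log n/\epsilon^2)$, both are within the bound of Theorem \ref{thm:upper}. The algorithm is one-sided by its last step. So it remains to prove the following.

\begin{lemma}\label{lem:sound}
If $f$ is $\epsilon$-far from monotone decision lists with respect to $\calD$, then Algorithm 1 rejects with probability at least $2/3$.
\end{lemma}

\subsection{Analysis of Stage 1}

Fix the samples and markers of one round. Call $a\in[m]$ \emph{bad} if $s_a$ is bad in the frame that leaves it out. Let $d(a)$ be the layer of $s_a$ in the full sketch, and let
\[
I_a=\{e\in[m]\setminus\{a\}: f(s_e)=f(s_a)\text{ and }d(e)\ge d(a)\}.
\]
Call $a$ \emph{large} if more than $k$ variables of $s_a$ lie outside $\bigcup_{e\in I_a}s_e$. Of two distinct indices with the same value, one lies in the set $I$ of the other. So each variable is counted for at most two indices, and at most $2n/k\le\ell$ indices are large. Call a layer \emph{special} if it is within $2$ of the depth of a marker in the full sketch. At most $5\ell$ layers are special. These two bounds hold for every $f$.

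Let $A$ be the set of indices that are bad but not large.

\begin{lemma}\label{lem:loo}
If $f$ is a monotone decision list, then every index in $A$ lies in a special layer, and no layer contains two indices of $A$.
\end{lemma}
\begin{proof}
Let $a\in A$ and $j=d(a)$. Below, $U_j$ and $\tau_j$ refer to the reduced sketch, which leaves out $s_a$. We use part 2 of Lemma \ref{lem:depth}. A chain for $s_a$ cannot contain $s_a$, so $s_a$ also has depth $j$ in the reduced sketch.

Let $e\in I_a$. The full sketch has a chain of length at least $j$ for $s_e$. If this chain uses $s_a$, then $\rk(s_a)<\rk(s_e)$, so a chain of length $j$ for $s_a$ is also a chain for $s_e$. In either case $s_e$ has depth at least $j$ in the reduced sketch, and so $s_e\subseteq U_j$. As $a$ is not large, $|s_a\setminus U_j|\le k$.

By Lemma \ref{lem:bad}, $\rk(s_a)<\tau_j\le\rk(s_e)$ for all $e\in I_a$. So $s_a$ has strictly smaller rank than all other samples of its layer, which proves the second claim. By the same lemma, some marker has depth $j-1$ or $j$ in the reduced sketch. Deleting one member from a sketch shortens a longest chain by at most two. So this marker has depth between $j-1$ and $j+2$ in the full sketch, and layer $j$ is special.
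\end{proof}

Now let $f$ be arbitrary. Let $p$ be the probability that a fresh sample is bad in a random frame.

\begin{lemma}\label{lem:stage1}
If $p\ge\epsilon/160$, then Stage 1 has an inconsistent transcript with probability at least $0.9$.
\end{lemma}
\begin{proof}
Suppose that in some round $a\in A$, and either its layer is not special or $a'\in A\setminus\{a\}$. Then the transcript is inconsistent. Otherwise some monotone decision list would give the same results in all the procedures that were run, contradicting Lemma \ref{lem:loo}.

Let layer $j$ contain $m_j$ indices, of which $\alpha_j$ are in $A$. Put $e_j=\max(\alpha_j-1,0)$ if the layer is special, and $e_j=\alpha_j$ otherwise. Over the choice of $a$ and $a'$, the event above has probability at least
\[
\frac1m\sum_{j:\,m_j>0}\frac{e_j^2}{m_j}\ \ge\ \Big(\frac1m\sum_je_j\Big)^2,
\]
by the Cauchy--Schwarz inequality. Each index is bad with probability $p$, so $\E\sum_je_j\ge pm-6\ell$. By Jensen's inequality, a round succeeds with probability at least $(\epsilon/160-6\epsilon/2000)^2=\Omega(\epsilon^2)$. The rounds are independent.
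\end{proof}

\subsection{Analysis of Stage 2}

Fix a frame. For variables $i,i'$ write $i\to i'$ if $f(\{i\})\ne f(\{i'\})$ and $f(\{i,i'\})=f(\{i\})$. When the two singletons have different values, exactly one of $i\to i'$ and $i'\to i$ holds.

Let $x$ be a good nonempty set in an unmarked block. Its \emph{arcs} are the pairs $(h(x),i)$ with $i\in x^*$ and $f(\{i\})\ne f(x)$. By Step 4 of $\Examine$, each arc satisfies $h(x)\to i$. Two such sets $x,y$ in the same block \emph{conflict} if they have arcs $(h(x),i)$ and $(h(y),i')$ with
\[
i\to h(y)\qquad\text{and}\qquad i'\to h(x).
\]
No set conflicts with itself. If Stage 2 processes a conflicting pair, it sees the cycle $h(x)\to i\to h(y)\to i'\to h(x)$, and its transcript is inconsistent by Observation \ref{obs:union}.

The next lemma shows that conflicts are the only obstruction.

\begin{lemma}\label{lem:acyclic}
If $X$ is a collection of good sets, no two of which conflict, then some monotone decision list agrees with $f$ on $X$.
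\end{lemma}
\begin{proof}
We first show that the arcs of members of $X$ contain no directed cycle. Suppose $w_0,w_1,\dots$ is one, with indices taken modulo its length $L$. It lies in a single block, and $L$ is even. We claim that $w_a\to w_{a+d}$ for all $a$ and all odd $d\ge1$. This holds for $d=1$. Assume it for $d$, and consider the two arcs
\[
(w_a,w_{a+1})\qquad\text{and}\qquad(w_{a+d+1},w_{a+d+2}).
\]
By assumption $w_{a+1}\to w_{a+d+1}$. If also $w_{a+d+2}\to w_a$, then the sets owning these arcs conflict. Hence $w_a\to w_{a+d+2}$, which proves the claim. Taking $d=L-1$ gives $w_1\to w_0$, a contradiction.

Now order the variables by increasing $\beta$. In a marked block $\{j\}$, give every variable the color $c_j$ and use any order. In an unmarked block, give $i$ the color $f(\{i\})$ and use a topological order of the arcs. Use the default $f(\emptyset)$.

Let $x\in X$ be nonempty, with block $b$. By Step 1 of $\Examine$, all its variables have $\beta\ge b$, and $\beta(h(x))=b$. So its first variable has $\beta=b$. If $b$ is marked, that variable has color $f(x)$. If $b$ is unmarked, every variable in $x^*$ of color $1-f(x)$ comes after $h(x)$, so the same conclusion holds.
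\end{proof}

Birthday lemmas for vertex covers appear in \cite{DR,CFP}. Our conflict graph can have exponentially many vertices, so we first reduce it by Occam's razor \cite{BEHW}.

\begin{lemma}\label{lem:birthday}
Suppose that $f$ is $\epsilon$-far from monotone decision lists and that a sample is good with probability at least $1-\epsilon/4$. Then $M$ samples contain a conflicting pair with probability at least $0.9$.
\end{lemma}
\begin{proof}
Imagine drawing $N$ samples. For each monotone decision list $g$, a sample is good and satisfies $g(x)\ne f(x)$ with probability at least $3\epsilon/4$. There are at most $n!\,2^{n+1}$ lists. By the Chernoff bound and a union bound, with probability at least $0.99$ every list errs on at least $\epsilon N/2$ of the good samples. In that case Lemma \ref{lem:acyclic} shows that every vertex cover of the conflict graph on the $N$ samples has size at least $\epsilon N/2$. So this graph has a matching of size at least $\epsilon N/4$.

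Keep each sample independently with probability $\sqrt{20/(\epsilon N)}$. Both ends of some matching edge are kept with probability at least $1-e^{-5}$. By Markov's inequality, at most $M$ samples are kept with probability at least $0.98$. Given their number, the kept samples are independent draws from $\calD$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:sound}]
By Lemma \ref{lem:stage1} we may assume $p<\epsilon/160$. Then with probability at least $0.95$ over the frame of Stage 2, the bad sets have mass at most $\epsilon/8$ under $\calD$.

Given the sketch, $\Depth$ is a fixed function. There are at most $(m+1)^2$ intervals of depths, and an interval of mass more than $\mu$ avoids all markers with probability at most $e^{-\mu\ell}=(m+1)^{-3}$. So with probability at least $0.999$ every unmarked block has mass at most $\mu$. The sets $V_b\setminus V_{b+1}$ are disjoint, so at most $n/k$ blocks are wide. The skipped sets then have mass at most $n\mu/k\le\epsilon/8$.

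Fix a frame with both properties. By Lemma \ref{lem:birthday}, the $M$ samples contain a conflicting pair with probability at least $0.9$. The expected number of listed pairs is at most $\mu M^2$, so Stage 2 processes all of them with probability at least $0.95$. The algorithm therefore rejects with probability at least $1-0.05-0.001-0.1-0.05>2/3$.
\end{proof}

\section{Lower Bound: Proof of Theorem \ref{thm:lower}}\label{sec:lower}

We define distributions $\yesd$ and $\nod$ over pairs $(f,\calD)$. Under $\yesd$, $f$ is always a monotone decision list. Under $\nod$, it is $\epsilon_0$-far from them with probability $1-o(1)$. In this section $n$ is large, and the parameters are
\[
t=\lceil\log n\rceil,\qquad k=\lceil n^{1/3}t^2\rceil,\qquad \lambda=\frac1{kt},\qquad\rho=\frac1{8t},\qquad q=\lfloor n^{2/3}/t^4\rfloor .
\]
We count the value of $f$ on a sample as a black-box query.

\begin{lemma}\label{lem:mainlower}
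For every deterministic adaptive algorithm $T$ that draws at most $q$ samples and makes at most $q$ queries, the acceptance probabilities under $\yesd$ and $\nod$ differ by $o(1)$.
\end{lemma}

A randomized tester is a mixture of deterministic ones, so Theorem \ref{thm:lower} follows.

\subsection{The Two Distributions $\yesd$ and $\nod$}

\subsubsection{Gadgets and Patterns}

All graphs below have vertices colored $0$ or $1$, and each edge joins vertices of different colors. The \emph{tokens} of a graph are its vertices and its edges. A set $H$ of tokens spans the subgraph formed by the vertices that $H$ covers and the edges in $H$. If these vertices are linearly ordered, the \emph{pattern} of $H$ is the isomorphism type of this ordered, colored subgraph together with $H$. We write $|\pi|$ for the number of tokens in a pattern $\pi$.

A \emph{plain gadget} is a graph with a linear order on its vertices that is spanned by at most two tokens. It may be empty. The only other gadget is the \emph{hexagon}. It has $1$-vertices $u_0,u_1,u_2$, $0$-vertices $v_0,v_1,v_2$, and edges $u_iv_i$ and $v_iu_{i+1}$, with indices modulo $3$.

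The hexagon has no fixed order, but we order the vertices covered by any set $H$ of at most two of its tokens. Such an $H$ covers at most two $1$-vertices. If it covers none, let $j=0$. Otherwise let $j$ be the unique index such that $u_j$ is not covered and $u_{j+2}$ is. Order the covered vertices as they occur in the sequence
\begin{equation}\label{eq:order}
v_j,\ u_{j+1},\ v_{j+1},\ u_{j+2},\ v_{j+2}.
\end{equation}
Whenever both are covered, $u_i$ precedes $v_i$, and likewise $v_i$ precedes $u_{i+1}$. So in every gadget, the pattern of a pair of tokens determines the patterns of its two members.

For a gadget $G$ and a pattern $\pi$ with $|\pi|\in\{1,2\}$, let $N_G(\pi)$ be the number of sets of tokens of $G$ with pattern $\pi$.

\begin{lemma}\label{lem:match}
There are a constant $\gamma>0$ and fixed distributions $\Gy,\Gn$ on gadgets such that $\Gy$ uses only plain gadgets, $\Gn$ gives the hexagon probability $\gamma$, and
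\[
\E_{G\sim\Gy}N_G(\pi)=\E_{G\sim\Gn}N_G(\pi)=:\bar N(\pi)\qquad\text{whenever }|\pi|\in\{1,2\}.
\]
\end{lemma}
\begin{proof}
Let $\Sigma$ be the finite set of nonempty plain gadgets, up to isomorphism. For $\sigma\in\Sigma$, let $Q_G(\sigma)$ count the subgraphs of $G$ that are isomorphic to $\sigma$ as ordered, colored graphs. This makes sense for the hexagon too, because \eqref{eq:order} depends only on the covered vertices. Ordered graphs have no nontrivial automorphisms, so $N_G(\pi)=Q_G(\sigma)$, where $\sigma$ is the graph underlying $\pi$.

List $\Sigma$ by number of vertices plus edges. The matrix $(Q_\sigma(\sigma'))_{\sigma,\sigma'\in\Sigma}$ is then triangular with ones on the diagonal. Hence $Q_{\rm hexagon}=\sum_\sigma a_\sigma Q_\sigma$ for some integers $a_\sigma$. Let $\gamma=1/(1+\sum_\sigma|a_\sigma|)$. Give $\sigma$ probability $\gamma\max(a_\sigma,0)$ in $\Gy$ and $\gamma\max(-a_\sigma,0)$ in $\Gn$. Give the hexagon probability $\gamma$ in $\Gn$. In both distributions, put the remaining probability on the empty gadget.
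\end{proof}

All four one-token patterns occur in the hexagon, so $\bar N(\pi)\ge\gamma$ when $|\pi|=1$.

\subsubsection{The Distribution $\yesd$}

There are $\lfloor n/(100k)\rfloor$ \emph{windows}. Each has \emph{sites} $1,\dots,k$ and \emph{pool variables} $p_1,\dots,p_k$. Steps 1--3 are carried out independently in each window.
\begin{enumerate}
\item Choose a set $F=\{s_1<\dots<s_d\}\subseteq[k]$ of \emph{heavy} sites with probability proportional to
\[
\wt(F)=\prod_{i=1}^d\frac{\kappa}{s_i-s_{i-1}},\qquad\text{where }s_0=0\text{ and }\kappa=\Big(2\sum_{i=1}^k\frac1i\Big)^{-1}.
\]
The other sites are \emph{light}.
\item Place one gadget from $\Gy$ at each light site, and $k$ gadgets from $\Gy$ at each heavy site, all independently. A heavy site is viewed as one graph, ordered gadget after gadget. Each vertex is a new variable.
\item For each $1$-vertex $u$ at site $s$, choose a \emph{padding} $P(u)\subseteq\{p_1,\dots,p_s\}$ by including each element independently with probability $\rho$.
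\item Let $n'$ be the number of variables so far. Add $n-n'$ \emph{buffer} variables. List the buffer first and then the windows, each in the order
\[
\text{site }k,\ p_k,\ \text{site }k-1,\ p_{k-1},\ \dots,\ \text{site }1,\ p_1.
\]
Let $f$ be the monotone decision list with this order. Vertices keep their colors, while pool variables, buffer variables and the default have color $0$.
\item The \emph{sample of an edge} $uv$, where $u$ is the $1$-vertex, is $\{u,v\}\cup P(u)$. Let $\calD$ be the distribution of the sample of a uniformly random edge.
\item Give the variables distinct \emph{labels} in $[n]$ uniformly at random. The algorithm sees only the labels.
\end{enumerate}
If $n'>n/4$ or there are no edges, output the all-$0$ function and an arbitrary distribution instead.

The empty set has weight $1$, and the sets of size $d$ have total weight at most $2^{-d}$. So $\Pr[|F|=d]\le2^{-d}$. A gadget has at most six vertices, and a plain one has at most four. Thus a window has at most $7k+4k|F|$ variables, and
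\begin{equation}\label{eq:size}
\E n'\le0.15n,\qquad\mathrm{Var}(n')=O(nk).
\end{equation}
With probability $1-o(1)$ there are $(1-o(1))n/100$ light sites and, since a gadget has at least $6\gamma$ edges in expectation, $\Omega(n)$ edges. So the exceptional output has probability $o(1)$.

\subsubsection{The Distribution $\nod$}

We follow the same procedure, except that light sites draw their gadgets from $\Gn$. Heavy sites still use $\Gy$. The estimates above remain valid, and $\E n'$ is unchanged by Lemma \ref{lem:match}. We must say how $f$ treats hexagons.

\begin{definition}
Let $u$ be a $1$-vertex. A set $Z$ \emph{triggers} $u$ unless the pool variables of $Z$ in the window of $u$ can be covered by at most $t$ paddings $P(u')$ with $u'\ne u$, together with at most $t$ single variables.
\end{definition}

To evaluate $f(Z)$, go through the order of Step 4 until the first variable or site that meets $Z$. If this is not a hexagon, answer as before. If it is a hexagon, say that $v_i$ \emph{wins} when
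\[
v_i\in Z,\qquad u_i\notin Z,\qquad\text{and}\qquad\big(u_{i-1}\notin Z\ \text{ or }\ Z\text{ does not trigger }u_i\big).
\]
Set $f(Z)=0$ if some $v_i$ wins, and $f(Z)=1$ otherwise.

In a hexagon, the samples of the three edges $u_iv_i$ have value $1$, and the samples of the three edges $v_iu_{i+1}$ have value $0$. The two triples have the same union, so every monotone decision list errs on one of the six. With probability $1-o(1)$ there are at least $\gamma n/200$ hexagons and at most $n'\le n/4$ edges. Then $f$ is $\epsilon_0$-far from monotone decision lists, with $\epsilon_0=\gamma/50$.

\subsubsection{The Record}

We now collect in advance everything that $T$ could learn cheaply. Give each token and each pool variable an independent Poisson number of \emph{hits}, with the mean chosen so that it is hit at least once with probability $\lambda$. The \emph{record} $R$ consists of:
\begin{enumerate}
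\item for each site, the pattern of its set of hit tokens, except that a light site with three or more hit tokens is recorded as $\bot$;
\item the padding of each $1$-vertex that appears in these patterns;
\item the set of hit pool variables;
\item an independent number $B\sim\mathrm{Bin}(n-\lceil\E n'\rceil,\lambda)$, which stands for the number of hit buffer variables.
\end{enumerate}
The record does not list the heavy sites. It is defined from Steps 1--3 alone, and we do not condition on $n'\le n/4$.

The \emph{known} variables are the vertices in the patterns, the pool variables that are hit or lie in a recorded padding, and $B$ buffer variables, which we regard as hit. We name them by their places in $R$. If $R$ has no $\bot$, it determines a monotone decision list $f_R$ on the known variables: use the order and colors of Step 4, reading the order within each site from its pattern.

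\subsection{Simulating $T$ with No Access to the Black Box}

Consider the following experiment. It uses $R$ and further randomness that is independent of everything else given $R$.

Give each hit edge and each hit variable a multiplicity, drawn from the Poisson distribution above conditioned to be positive. Form the \emph{edge list} and the \emph{variable list} by arranging these items, with multiplicity, in uniformly random order. Give distinct, uniformly random labels to all variables in the samples of hit edges. The samples handed to $T$ are those of the first $q$ entries of the edge list.

When $T$ queries a set of labels, assign further labels as follows. As long as the query contains an unassigned label and contains no label of a buffer variable, assign its smallest unassigned label to the next unlabeled variable in the variable list. If the query now contains the label of a buffer variable, answer $0$. Otherwise it corresponds to a set $Z$ of known variables. In the \emph{run of $T$} the answer is $f(Z)$. In the \emph{run of $T'$} the answer is $f_R(Z)$. Thus $T'$ is an algorithm that sees $R$ and has no black box.

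Both runs reject at the outset if $R$ contains $\bot$, if more than $n$ variables are known, if the edge list has fewer than $q$ entries, or if $B\le q$. Each query labels at most one buffer variable, so otherwise the variable list never runs out.

\begin{lemma}\label{lem:faithful}
Under both $\yesd$ and $\nod$, the probability that the run of $T$ accepts is within $o(1)$ of the probability that $T$ accepts $(f,\calD)$.
\end{lemma}
\begin{proof}
First suppose that $n'\le n/4$ and that the actual $n-n'$ buffer variables receive hits like all other variables. Given their lengths, the two lists then consist of independent uniform edges and independent uniform variables. The next unlabeled variable in the list is uniform among all unlabeled variables. So the experiment reveals the random labeling of Step 6 by deferred decisions. It answers correctly, since $f$ is $0$ on every set that contains a buffer variable.

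Rejection at the outset has probability $o(1)$. Indeed, $\bot$ appears with probability $O(n\lambda^3)=O(t^{-9})$, and the numbers of hit edges and hit buffer variables are $\Omega(\lambda n)=\Omega(qt)$ with probability $1-o(1)$.

It remains to replace the true number of hit buffer variables, distributed as $\mathrm{Bin}(n-n',\lambda)$, by $B$. The binomial distribution $\mathrm{Bin}(a,\lambda)$ is unimodal, so shifting it by one moves it in total variation distance by its largest probability. This is $O(1/\sqrt{\lambda n})$ when $a\ge n/2$. Adding one more trial causes such a shift with probability $\lambda$. Hence the two distributions are at distance $O(|n'-\lceil\E n'\rceil|\sqrt{\lambda/n})$. By \eqref{eq:size}, the expectation of this is $O(\sqrt{\lambda k})=o(1)$.
\end{proof}

\begin{lemma}\label{lem:records}
The acceptance probabilities of $T'$ under $\yesd$ and $\nod$ differ by $o(1)$.
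\end{lemma}
\begin{proof}
We couple the two records. Use the same heavy sites, with the same gadgets and hits there. Under either distribution, a light site shows a two-token pattern $\pi$ with probability $\lambda^2\bar N(\pi)+O(\lambda^3)$. By inclusion--exclusion, it shows a one-token pattern $\pi$ with probability
\[
\lambda\bar N(\pi)-\lambda^2\sum_{|\pi'|=2}\nu(\pi,\pi')\bar N(\pi')+O(\lambda^3),
\]
where $\nu(\pi,\pi')$ is the number of tokens of $\pi'$ whose own pattern is $\pi$. It shows $\bot$ with probability $O(\lambda^3)$, and otherwise shows the empty pattern. So all patterns can be made to agree except with probability $O(n\lambda^3)=o(1)$. Given the patterns, the rest of the record has the same distribution in both cases.
\end{proof}

\subsection{Algorithms $T'$ versus $T$ When $(f,\calD)\sim\yesd$}

Under $\yesd$, if $R$ has no $\bot$, then $f_R$ is the restriction of $f$ to the known variables. So the runs of $T$ and $T'$ are identical.

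\subsection{Algorithms $T'$ versus $T$ When $(f,\calD)\sim\nod$}

Fix a record without $\bot$. Call a site $s$ \emph{critical} if its pattern consists of two vertex-disjoint tokens, one entirely before the other, and the later token is an edge $uv$ whose $1$-vertex $u$ precedes its $0$-vertex $v$. We call $v$ the \emph{hidden vertex} of $s$.

Let $s'$ be the largest site below $s$ in the same window that has a hit token, or $s'=0$ if there is none. Put $\Delta_s=s-s'$, and define the set of \emph{candidates}
\[
J_s=\{v\}\cup\{p_a:\ s'<a\le s,\ p_a\in P(u),\ p_a\text{ is not hit and lies in no other recorded padding}\}.
\]
The sets $J_s$ of different critical sites are disjoint. All members of $J_s$ have color $0$, and no known $1$-vertex lies between them. None of them is in the variable list, and the only hit edge whose sample contains any of them is $uv$. Thus $T'$ has no way to tell $v$ from the other candidates.

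Call $R$ \emph{typical} if it has no $\bot$, every window has at most $t$ hit tokens and at most $t$ hit pool variables, and every critical site satisfies $|J_s|\ge\Delta_s/(512t^2)$. The routine proof of the next lemma is in Appendix \ref{app:typical}.

\begin{lemma}\label{lem:typical}
Under $\nod$, the record is typical with probability $1-o(1)$.
\end{lemma}

We first identify the only way in which $f$ can differ from $f_R$.

\begin{lemma}\label{lem:differ}
Let $R$ be typical, and let $Z$ be a set of known variables with $f(Z)\ne f_R(Z)$. Then $Z$ contains a $1$-vertex, and the first site $s$ where it does so is light and critical. Moreover, if $uv$ is the later edge at $s$, then $v\in Z$ and $Z$ does not trigger $u$.
\end{lemma}
\begin{proof}
The first variable or site that meets $Z$ must be a hexagon, so it is a light site $s$ with at most two hit tokens. Let $j$ be as in \eqref{eq:order}. The vertex $u_j$ is not known. The known pool variables of the window are covered by at most $t$ recorded paddings and at most $t$ hit variables, so $Z$ does not trigger $u_j$.

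Now $f_R(Z)=0$ exactly when some $v_i\in Z$ is preceded in \eqref{eq:order} by no $1$-vertex of $Z$. For $v_j$ and for $v_{j+1}$, this condition is the same as winning. For $v_{j+2}$, the two conditions differ only if $u_{j+1},v_{j+2}\in Z$ and $Z$ does not trigger $u_{j+2}$. So this must be the case.

Since $u_{j+1}$ is covered, so is $u_{j+2}$, by the choice of $j$. The token that covers $u_{j+1}$ lies within $\{v_j,u_{j+1},v_{j+1}\}$. The other token must then be the edge $u_{j+2}v_{j+2}$. So $s$ is critical, with $u=u_{j+2}$ and $v=v_{j+2}$.
\end{proof}

The next lemma is the reason for clustering the heavy sites. It shows that a critical site with few candidates is very unlikely to be light.

\begin{lemma}\label{lem:posterior}
Under $\nod$, for every possible record $R$ without $\bot$ and every critical site $s$,
\[
\Pr[\,s\text{ is light}\mid R\,]=O(t^2\Delta_s/k^2).
\]
\end{lemma}
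\begin{proof}
Let $L(\pi)$ and $H(\pi)$ be the probabilities that a light site and a heavy site, respectively, are recorded with pattern $\pi$. We have $L(\pi)\le\lambda^{|\pi|}\bar N(\pi)$ if $|\pi|\in\{1,2\}$, and $L(\pi)=0$ if $|\pi|>2$. A heavy site has at most $6k$ tokens, and $(1-\lambda)^{6k}=1-o(1)$.

For $|\pi|\in\{1,2\}$, counting the ways to obtain $\pi$ inside a single gadget gives $H(\pi)\ge k\lambda^{|\pi|}\bar N(\pi)(1-\lambda)^{6k}$. A critical pattern can also be obtained from one token in each of two gadgets, which gives $H(\pi)\ge\binom k2\lambda^2\gamma^2(1-\lambda)^{6k}$. Therefore
\begin{equation}\label{eq:ratio}
H(\pi)\ge\Omega(k)\,L(\pi)\ \text{ for nonempty }\pi,\qquad H(\pi)\ge\Omega(k^2)\,L(\pi)\ \text{ for critical }\pi .
\end{equation}

Let $\pi_1,\dots,\pi_k$ be the patterns in the window of $s$. Given these, the rest of $R$ is independent of the set $F$ of heavy sites in this window. So the conditional probability of $F$ is proportional to
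\[
\Lambda(F)=\wt(F)\prod_{a\in F}H(\pi_a)\prod_{a\notin F}L(\pi_a).
\]
Adding a site $a$ to $F$ multiplies $\wt(F)$ by at least $\kappa/d$, where $d$ is the distance from $a$ to the largest smaller element of $F\cup\{0\}$. This is because the next gap, if there is one, only gets shorter.

Let $s\notin F$, and let $s'=s-\Delta_s$. If $s'\notin F\cup\{0\}$, add $s'$ to $F$. Its pattern is nonempty, so by \eqref{eq:ratio} this multiplies $\Lambda$ by at least $(\kappa/k)\cdot\Omega(k)=\Omega(\kappa)$. Then add $s$, which multiplies $\Lambda$ by at least $(\kappa/\Delta_s)\cdot\Omega(k^2)$. We have defined an at most two-to-one map on the sets $F\not\ni s$ that multiplies $\Lambda$ by $\Omega(\kappa^2k^2/\Delta_s)$. Since $1/\kappa=O(t)$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:no}
Under $\nod$, the runs of $T$ and $T'$ are identical with probability $1-o(1)$.
\end{lemma}
\begin{proof}
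If the runs differ, then some set $Z$ queried in the run of $T'$ has $f(Z)\ne f_R(Z)$. Fix a typical $R$ and an index $a\le q$. Let $Z$ be the set arising from the $a$th query in the run of $T'$. Let $s$ be the first site at which $Z$ has a $1$-vertex. By Lemma \ref{lem:differ}, we need only consider the case in which $s$ exists and is critical, with later edge $uv$. We bound the probability that $s$ is light, $v\in Z$, and $Z$ does not trigger $u$.

\emph{Case 1: $|Z\cap J_s|\le t^2$.} Permuting the labels within each set of candidates changes neither the samples handed to $T'$, nor $f_R$ as a function of labels, nor the way later labels are assigned. So it does not change the labels in any query, the site $s$, or the number $|Z\cap J_s|$. Condition on all the randomness of the experiment up to such permutations. The label of $v$ is then uniform among the labels of $J_s$, independently of the heavy sites, and the heavy sites still have their distribution given $R$. By Lemma \ref{lem:posterior}, the probability that $v\in Z$ and $s$ is light is at most
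\[
\frac{t^2}{|J_s|}\cdot O\Big(\frac{t^2\Delta_s}{k^2}\Big)=O\Big(\frac{t^6}{k^2}\Big).
\]

\emph{Case 2: $|Z\cap J_s|>t^2$.} Condition on everything except the paddings that are not recorded. This fixes $Z$, and those paddings remain independent with their original distribution. Fix a set $Y$ of $t^2$ pool variables in $Z\cap J_s$. No recorded padding other than $P(u)$ meets $Y$. So if $Z$ does not trigger $u$, then at most $t$ unrecorded paddings cover all but at most $t$ elements of $Y$.

The window has at most $3k^2\le n$ paddings, so there are at most $(n+1)^t\le2^{t^2+t}$ ways to choose them. For each choice, the elements of $Y$ are covered independently, each with probability at most $t\rho=1/8$. So $Z$ fails to trigger $u$ with probability at most
\[
2^{t^2+t}\cdot2^{t^2}\cdot8^{-(t^2-t)}=2^{-t^2+4t}.
\]

Summing over the $q$ queries gives $O(qt^6/k^2)+q\,2^{-t^2+4t}=O(t^{-2})$. Lemma \ref{lem:typical} completes the proof.
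\end{proof}

\subsection{Putting the Pieces Together}

\begin{proof}[Proof of Lemma \ref{lem:mainlower}]
By Lemma \ref{lem:faithful} we may replace $T$ by the run of $T$, at a cost of $o(1)$. This run equals the run of $T'$ under $\yesd$. By Lemma \ref{lem:no}, it also does so with probability $1-o(1)$ under $\nod$. Lemma \ref{lem:records} finishes the proof.
\end{proof}

\section{Extending the Upper Bound to General Decision Lists}\label{sec:uppergen}

For $r\in\{0,1\}^n$ and $Z\subseteq[n]$, define
\[
f_r(Y)=f(r\oplus Y),\qquad f_{r,Z}(Y)=f_r(Y\setminus Z).
\]
Let $\calD_r$ be the distribution of $r\oplus x$ for $x\sim\calD$. If $f$ is a decision list and $r$ makes all its literals false, then $f_r$ is a monotone decision list. Such an $r$ may be hard to find. Following \cite{CFP}, we try each of several samples in its place. Our additional step is to use a witness of non-monotonicity to repair an imperfect choice.

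\begin{lemma}\label{lem:repair}
Let $f$ be a decision list, and let $r$ be a member of a set $S$ whose first satisfied rule comes latest, with the default counted as the last rule. Suppose that $f_r(X)=f_r(Y)\ne f_r(X\cup Y)$. Then for some $Z\in\{X,Y,X\cup Y\}$, the function $f_{r,Z}$ is a monotone decision list, and $f_{r,Z}(r\oplus x)=f(x)$ for all $x\in S$.
\end{lemma}
\begin{proof}
We may assume that no variable occurs twice in the list. Since $f_r$ is not a monotone decision list, $r$ satisfies some rule other than the default. Let $p$ be the variable of the first such rule, and let $H$ be the set of variables of earlier rules. Let $g$ be the monotone decision list that has the variables of $H$, in the same order and with the same output bits, and has default $f(r)$.

For $i\in H$, the string $r\oplus W$ satisfies the literal of $i$ exactly when $i\in W$. It satisfies the literal of $p$ exactly when $p\notin W$. Call $W$ \emph{deviant} if $p\in W$ and $W\cap H=\emptyset$. Then $f_r(W)=g(W)$ for every $W$ that is not deviant. By Observation \ref{obs:union}, some $Z\in\{X,Y,X\cup Y\}$ is deviant. For every $W$, the set $W\setminus Z$ is not deviant and contains the same variables of $H$ as $W$. So $f_{r,Z}=g$. Finally, by the choice of $r$, no $r\oplus x$ with $x\in S$ is deviant.
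\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uppergen}]
Draw a sequence $S$ of $\sigma=\lceil C\log(2/\epsilon)/\epsilon\rceil$ samples, for a large constant $C$. Let $\mathcal M$ run Algorithm 1 with parameter $\epsilon/2$ independently $O(\log\sigma)$ times, rejecting if any run rejects. Then $\mathcal M$ is one-sided and errs with probability at most $1/(40\sigma)$. For each $r$ in $S$, do the following with fresh samples.
\begin{enumerate}
\item Run $\mathcal M$ on $(f_r,\calD_r)$, and accept if it accepts. Otherwise use Lemma \ref{lem:witness} to find $X,Y$ with $f_r(X)=f_r(Y)\ne f_r(X\cup Y)$.
\item For each $Z\in\{X,Y,X\cup Y\}$, accept if $f_{r,Z}(r\oplus x)=f(x)$ for all $x$ in $S$ and $\mathcal M$ accepts $(f_{r,Z},\calD_r)$.
\end{enumerate}
Reject if no step accepts. There are at most $4\sigma$ calls to $\mathcal M$, which dominate the cost and give the stated query bound. By Lemma \ref{lem:repair}, every decision list is accepted.

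Suppose that $f$ is $\epsilon$-far from decision lists. For a monotone decision list $g$, the function $x\mapsto g(r\oplus x)$ is a decision list. So $f_r$ is $\epsilon$-far from monotone decision lists with respect to $\calD_r$. Now consider a set $Z$ in Step 2. It is independent of the members of $S$ other than $r$. If $\Pr_{x\sim\calD}[f_{r,Z}(r\oplus x)\ne f(x)]\ge\epsilon/2$, then the check on $S$ passes with probability at most $(1-\epsilon/2)^{\sigma-1}$. Otherwise $f_{r,Z}$ is $(\epsilon/2)$-far from monotone decision lists with respect to $\calD_r$. In total, the tester accepts with probability at most
\[
\frac{4\sigma}{40\sigma}+3\sigma(1-\epsilon/2)^{\sigma-1}<\frac13.\qedhere
\]
\end{proof}

\section{Extending the Lower Bound to General Decision Lists}\label{sec:lowergen}

\begin{proof}[Proof of Theorem \ref{thm:lowergen}]
Consider a hexagon in a pair drawn from $\nod$. Let $x^i$ be the sample of $u_iv_i$, and let $y^i$ be the sample of $v_iu_{i+1}$. Each vertex of the hexagon and each padding $P(u_i)$ is used once among the $x^i$ and once among the $y^i$. So, as vectors in $\mathbb R^n$,
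\[
x^0+x^1+x^2=y^0+y^1+y^2 .
\]
No LTF can be $1$ on all the $x^i$ and $0$ on all the $y^i$. Hence, with probability $1-o(1)$, a pair from $\nod$ is $\epsilon_0$-far from all LTFs. Every function from $\yesd$ is a monotone decision list, so the theorem follows from Lemma \ref{lem:mainlower}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BFRSW} T. Batu, L. Fortnow, R. Rubinfeld, W. D. Smith and P. White. Testing closeness of discrete distributions. \emph{J. ACM} 60(1), 2013.
\bibitem{BEHW} A. Blumer, A. Ehrenfeucht, D. Haussler and M. K. Warmuth. Occam's razor. \emph{Inform. Process. Lett.} 24(6), 1987.
\bibitem{CFP} X. Chen, Y. Fei and S. Patel. Distribution-free testing of decision lists with a sublinear number of queries. \emph{STOC}, 2024. arXiv:2404.11103.
\bibitem{CP} X. Chen and S. Patel. Distribution-free testing for halfspaces (almost) requires PAC learning. \emph{SODA}, 2022.
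\bibitem{CX} X. Chen and J. Xie. Tight bounds for the distribution-free testing of monotone conjunctions. \emph{SODA}, 2016. arXiv:1511.03333.
\bibitem{DR} E. Dolev and D. Ron. Distribution-free testing for monomials with a sublinear number of queries. \emph{Theory of Computing} 7, 2011.
\bibitem{EIM} T. Eiter, T. Ibaraki and K. Makino. Decision lists and related Boolean functions. \emph{Theoret. Comput. Sci.} 270, 2002.
\bibitem{Fei} Y. Fei. Testing properties of edge distributions. arXiv:2603.22702, 2026.
\bibitem{GS} D. Glasner and R. A. Servedio. Distribution-free testing lower bound for basic Boolean functions. \emph{Theory of Computing} 5, 2009.
\bibitem{GGR} O. Goldreich, S. Goldwasser and D. Ron. Property testing and its connection to learning and approximation. \emph{J. ACM} 45(4), 1998.
\bibitem{HLW} D. Haussler, N. Littlestone and M. K. Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. \emph{Inform. and Comput.} 115(2), 1994.
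\bibitem{RRSS} S. Raskhodnikova, D. Ron, A. Shpilka and A. Smith. Strong lower bounds for approximating distribution support size and the distinct elements problem. \emph{SIAM J. Comput.} 39(3), 2009.
\bibitem{Rivest} R. L. Rivest. Learning decision lists. \emph{Machine Learning} 2(3), 1987.
\bibitem{Valiant} P. Valiant. Testing symmetric properties of distributions. \emph{SIAM J. Comput.} 40(6), 2011.
\end{thebibliography}

\appendix
\section{Proof of Lemma \ref{lem:typical}}\label{app:typical}

The symbol $\bot$ appears with probability $O(n\lambda^3)=o(1)$. A window has more than $2t$ heavy sites with probability at most $4^{-t}\le n^{-2}$. Otherwise it has $O(kt)$ tokens and pool variables, and the expected number of them that are hit is $O(\lambda kt)=O(1)$. More than $t$ of them are then hit with probability $(O(1)/t)^t=n^{-\omega(1)}$. A union bound over the windows gives the required bounds on the hits.

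Now condition on the gadgets and on the hits of the tokens, with no $\bot$ and with at most $t$ hit tokens in each window. Each token has at most one $1$-vertex, so each window has at most $t$ recorded paddings. For a critical site $s$, each of the $\Delta_s$ pool variables $p_a$ with $s'<a\le s$ belongs to $J_s$ independently, with probability at least
\[
\rho(1-\rho)^t(1-\lambda)\ge\rho/2 .
\]
If $\rho\Delta_s\ge64t$, the Chernoff bound gives $|J_s|\ge\rho\Delta_s/4$, except with probability $e^{-\rho\Delta_s/16}\le n^{-4}$. If $\rho\Delta_s<64t$, then $|J_s|\ge1>\rho\Delta_s/(64t)$. In both cases $|J_s|\ge\rho\Delta_s/(64t)=\Delta_s/(512t^2)$. A union bound over the sites completes the proof.

\end{document}
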